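# Exact gap closing and reopening transitions in 2D quasiperiodic Chern insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that a quasiperiodic Chern insulator can close and reopen its gap with ballistic, critical or localized states at the gap edges. We prove that all three cases occur. We introduce finite-range two-dimensional models whose gap, Chern number and gap-edge wavefunctions are known exactly on both sides of the transition. With two bands and the golden-mean frequency, any two distinct Chern numbers can be joined by such a transition, and the two gap edges can be given any fractal dimensions between 0 and 1. The dynamical exponent is then larger than one and is obtained in closed form. A second modulation turns a ballistic gap edge into a localized one. A third has analytic hoppings, and its gap-edge states are products of critical Aubry–André states. Finally, we prove that the Haldane and Bernevig–Hughes–Zhang (BHZ) models with a weak cosine potential have Bloch waves at both gap edges on both sides of their transition.

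## I. Introduction

A Chern insulator [1] cannot change its Chern number while its gap stays open. In a crystal the gap closes at a Dirac point and reopens immediately. With uncorrelated disorder the transition takes place inside a gapless region.

Quasiperiodic systems allow more. Gonçalves *et al.* [2] studied the Haldane and BHZ models with a cosine potential and reported three kinds of gap closing and reopening transition:

- (i) trivial to Chern insulator, with ballistic gap-edge states on both sides;
- (ii) Chern to Chern insulator, with critical gap-edge states;
- (iii) Chern to trivial insulator, with gap-edge states that change from ballistic to localized.

Related phase diagrams appear in Refs. [3,4]. Recent work finds a reversal of the Chern number [5], and critical states in a Chern insulator that reduces to a quasiperiodic chain [6].

The evidence for (ii) and (iii) comes from finite-size scaling. This cannot exclude a very long localization length or a narrow gapless window, and the gap closing in (ii) was not resolved in Ref. [2]. The rigorous results we know of treat weak modulations and show that clean behavior survives. They cover Weyl semimetals [7], the Ising critical point [8], twisted bilayers [9] and chiral edge transport [10]. We know of no proof that (ii) or (iii) can occur in a system modulated in both directions.

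Here we give such a proof, with exact exponents. The table summarizes the results, where $\mathcal C$ is the Chern number and $\gamma,\gamma_k$ are the fractal dimensions in real and momentum space.

| Theorem | Model | Change of $\mathcal C$ | Gap-edge states |
|---|---|---|---|
| 2 | two bands, continuous hoppings | any pair, e.g. $-1\to1$ | critical, any $\gamma\in(0,1)$, $\gamma_k=1-\gamma$ |
| 3 | eight bands, analytic hoppings | $-4\to4$ | products of critical Aubry–André states |
| 4 | two bands, continuous hoppings | $-1\to0$ | ballistic $\to$ localized |
| 5 | the models of Ref. [2], weak potential | $\pm1\to0$ | Bloch waves on both sides |

The construction starts from a known idea. A massless Dirac fermion in a vector potential has explicit zero modes [11], which can be multifractal [12,13]. Similar states exist on quasiperiodic tilings [14]. These are solutions at a gapless point. A lattice Chern insulator also needs a Wilson term, which breaks the chiral symmetry behind them. We find a Wilson term that keeps these states exact and prove that they become the true edges of a topological gap.

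Section II defines the models and the diagnostics. Section III states and proves the results, and Sec. IV discusses their scope.

## II. Models and methods

Let $\beta=(1+\sqrt5)/2$. Approximants have size $L=F_j$, a Fibonacci number, and frequency $\beta_L=F_{j+1}/F_j$. With $\|t\|_{\mathbb T}$ the distance to the nearest integer,

$$\|F_m\beta\|_{\mathbb T}\le \frac1{F_m},\qquad \|n\beta\|_{\mathbb T}\ge\frac1{3|n|},\qquad|\beta-\beta_L|\le\frac1{2L^2}.\tag{1}$$

As in Ref. [2], the inverse participation ratios define the fractal dimensions through $\mathrm{IPR}=(L^2)^{-\gamma+o(1)}$ and $\mathrm{IPR}_k=(L^2)^{-\gamma_k+o(1)}$. Ballistic states have $(\gamma,\gamma_k)=(1,0)$, localized states have $(0,1)$, and critical states have intermediate values. A gap-edge state of an approximant is a Bloch state at the band extremum.

The Chern number is the real-space index of Ref. [15]. It is constant along gapped continuous paths of finite-range Hamiltonians and invariant under on-site unitaries. The letters $C,c$ denote positive constants.

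**Clean models.** Let $b(k)$ be a trigonometric polynomial with finitely many zeros (nodes), all nondegenerate. Let $S$ be a nonempty set of nodes. Take real trigonometric polynomials $\rho_1$ and $J$ that are nonzero at the nodes outside $S$, with $\rho_1$ vanishing to second order on $S$. Put $\rho=\rho_1^p$ for an integer $p\ge1$. The Bloch vector $(\mathrm{Re}\,b,\mathrm{Im}\,b,M+J\rho^2)$ has Chern number

$$\mathcal C_0(M)=\tfrac12\sum_{\rm nodes}\chi\,\mathrm{sgn}(M+J\rho^2),$$

where $\chi=\pm1$ is the chirality of the node. With the BHZ choice $b=\sin k_x+i\sin k_y$ and small $|M|$, two examples are:

- **Model A:** $\rho_1=2-\cos k_x-\cos k_y$ and $J=1$. Then $\mathcal C_0=-1$ for $M<0$ and $\mathcal C_0=0$ for $M>0$.
- **Model B:** $\rho_1=J=\cos k_x-\cos k_y$. Then $\mathcal C_0=\mathrm{sgn}\,M$.

Any transition $\mathcal C_-\to\mathcal C_+$ is obtained from $b=\sin nk_x+i\sin k_y$ with $n$ large. Choose $S$ with total chirality $\mathcal C_+-\mathcal C_-$, and choose $J$ so that $\sum\chi\,\mathrm{sgn}(J)$ over the other nodes equals $\mathcal C_++\mathcal C_-$.

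**Modulation.** Let $\Phi(r)$, $r=(x,y)\in\mathbb Z^2$, be invertible $n_f\times n_f$ matrices, and let $\Phi'=(\Phi^\dagger)^{-1}$. For a function $f(k)$ with Fourier coefficients $\check f$, write $f^\Phi=\Phi f\Phi^{-1}$. This operator has hoppings $\check f(r-r')\Phi(r)\Phi(r')^{-1}$, and its adjoint is $\bar f^{\Phi'}$. With $B=b^\Phi$ and $R=\rho^\Phi$, define

$$H(M)=\begin{pmatrix}M+R^\dagger JR&B^\dagger\\ B&-M-RJR^\dagger\end{pmatrix}.\tag{2}$$

This Hamiltonian is Hermitian and has finite range. It depends only on ratios of $\Phi$ at nearby sites, so it can be quasiperiodic when $\Phi$ is unbounded. We measure the modulation by

$$\eta=\sum_{s\in\mathbb Z^2}(1+|s|)^{-2p-1}\sup_r\|\Phi(r+s)\Phi(r)^{-1}-1\|.\tag{3}$$

Our examples are products $\Phi(x,y)=\phi_{\theta_1}(x)\otimes\phi_{\theta_2}(y)$, with phases $\theta_i$ and a large parameter $\ell$. By dominated convergence, $\eta\to0$ as $\ell\to\infty$ provided that

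$$\begin{gathered}\|\phi(x+s)\phi(x)^{-1}\|\le C(1+|s|)^\kappa\ \text{ with }\kappa<p-\tfrac12,\\ \sup_x\|\phi(x+1)\phi(x)^{-1}-1\|\to0,\end{gathered}\tag{4}$$

where $C$ and $\kappa$ do not depend on $\ell$. Although $\Phi$ factorizes, $H$ does not separate into chains.

## III. Results

### A. Modulated Dirac models

#### 1. Gap, Chern number and gap-edge states

**Theorem 1.** *There are $\eta_0,M_0>0$, depending only on $b,\rho,J$, such that the following holds for $\eta\le\eta_0$ and $|M|\le M_0$.*

*(a) The spectrum contains $\pm M$ and no point of $(-|M|,|M|)$.*

*(b) For $M\ne0$ the Chern number is $n_f\,\mathcal C_0(M)$.*

*(c) For $k_0\in S$ and $\xi\in\mathbb C^{n_f}$, the states*

$$\psi_+=e^{ik_0\cdot r}(\Phi\xi,\,0),\qquad\psi_-=e^{ik_0\cdot r}(0,\,\Phi'\xi)$$

*solve $H\psi_\pm=\pm M\psi_\pm$. If $\Phi$ is periodic, they span all Bloch states at these energies.*

*Proof.* Both $b$ and $\rho$ vanish on $S$, so $\psi_\pm$ solve the stated equations. Since $\eta<\infty$, they are polynomially bounded. By Shnol's theorem, $\pm M$ lie in the spectrum.

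The main step is to bound the Wilson term by $H(0)$. Put $w=J\rho^2$ and $\Delta=|b|^2+w^2$. The function $\Delta$ vanishes only on $S$, and does so quadratically.

Let $f$ be a trigonometric polynomial that vanishes to order at least $2p+1$ on $S$, divided by $\Delta$. Its derivatives of order $j$ are $O(|k-k_0|^{2p-1-j})$ near $k_0\in S$. Integration by parts on dyadic shells gives $|\check f(s)|\le C(1+|s|)^{-2p-1}$. Hence

$$\|f^\Phi-f\|\le C\eta,\qquad\|f^{\Phi'}-f\|\le C\eta.\tag{5}$$

For $\psi=(u,v)$, set $X=Ru$, $Y=R^\dagger v$ and $H(0)\psi=(\alpha_1,\alpha_2)$. Thus $\alpha_1=R^\dagger JX+B^\dagger v$ and $\alpha_2=Bu-RJY$. Operators with the same superscript multiply as their symbols do. Using $|b|^2/\Delta=1-w^2/\Delta$, we obtain

$$\begin{aligned}\big(\tfrac{\rho w}{\Delta}\big)^{\Phi'}\alpha_1+\big(\tfrac{\rho\bar b}{\Delta}\big)^{\Phi}\alpha_2&=X+\Big[\big(\tfrac{\rho^2w}{\Delta}\big)^{\Phi'}J-\big(\tfrac{w^2}{\Delta}\big)^{\Phi}\Big]X+\Big[\big(\tfrac{w\bar b}{\Delta}\big)^{\Phi'}-\big(\tfrac{\rho^2\bar b}{\Delta}\big)^{\Phi}J\Big]Y,\\ \big(\tfrac{\rho b}{\Delta}\big)^{\Phi'}\alpha_1-\big(\tfrac{\rho w}{\Delta}\big)^{\Phi}\alpha_2&=Y+\Big[\big(\tfrac{\rho^2w}{\Delta}\big)^{\Phi}J-\big(\tfrac{w^2}{\Delta}\big)^{\Phi'}\Big]Y+\Big[\big(\tfrac{\rho^2b}{\Delta}\big)^{\Phi'}J-\big(\tfrac{wb}{\Delta}\big)^{\Phi}\Big]X.\end{aligned}$$

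Every fraction here satisfies Eq. (5), and every square bracket vanishes for $\Phi=1$. The brackets therefore have norm at most $C\eta$. For small $\eta$ they can be absorbed, and

$$\|X\|^2+\|Y\|^2\le K\|H(0)\psi\|^2\tag{6}$$

with $K$ independent of $\Phi$. Directly from Eq. (2),

$$\|H(M)\psi\|^2=M^2\|\psi\|^2+\|H(0)\psi\|^2+2M\big(\langle X,JX\rangle+\langle Y,JY\rangle\big).$$

With $M_0=1/(4K\|J\|)$ this gives

$$H(M)^2\ge M^2+\tfrac12H(0)^2,\tag{7}$$

which proves (a).

At $M=\pm M_0$, $H$ differs by at most $C\eta$ from $n_f$ copies of the clean model. After decreasing $\eta_0$, the two have the same Chern number. The gap stays open for $0<|M|\le M_0$, which proves (b).

For periodic $\Phi$, Eqs. (6) and (7) hold at every twist. A Bloch state of energy $\pm M$ therefore has $H(0)\psi=0$ and $X=Y=0$. It follows that $Bu=B^\dagger v=0$. So $\Phi^{-1}u$ and $\Phi'^{-1}v$ are sums of plane waves with momenta in $S$. ∎

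The gap is thus exactly $2|M|$, and the states $\psi_\pm$ exchange bands at the transition. It remains to choose $\Phi$.

#### 2. From one critical Chern insulator to another

**Theorem 2.** *Let $p=5$ and $\gamma_\pm\in(0,1)$. There is a modulation with $n_f=1$ and hoppings continuous in $(\theta_1+\beta x,\theta_2+\beta y)$, such that Theorem 1 applies to it and to all its approximants. For all phases, $\psi_\pm$ has $\gamma=\gamma_\pm$ and $\gamma_k=1-\gamma_\pm$.*

*Proof.* Put $a_\pm=1-\gamma_\pm$, $q_n=F_{n^2}$ and $\epsilon_{n,\pm}=\beta^{-2na_\pm}$. Define

$$P_n(t)=\frac{\epsilon_{n,-}^2+\cos^2\pi t}{\epsilon_{n,+}^2+\sin^2\pi t},\qquad\phi_\theta(x)=\prod_{n\ge\ell}\frac{P_n\big(q_n(\theta+\beta x)\big)}{P_n(q_n\theta)}.$$

In an approximant, replace $\beta$ by $\beta_L$ in the argument of $P_n$. Stop the product at the largest $m$ with $q_{m+1}\le L$, so that $\ln L=m^2\ln\beta+O(m)$.

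*Condition (4).* By Eq. (1), in the infinite system and in the approximants,

$$\Big|\ln\frac{\phi(x+s)}{\phi(x)}\Big|\le2\sum_\pm\sum_{n\ge\ell}\ln\Big(1+\frac{\pi\min\{1,2|s|/q_n\}}{\epsilon_{n,\pm}}\Big).$$

The series converges, so the hoppings are continuous. It tends to zero for fixed $s$ as $\ell\to\infty$.

Let $n_s$ be the first index with $q_{n_s}\ge|s|$. The terms with $n\le n_s$ add up to at most $2(a_++a_-)\ln|s|+O(n_s)$, and $n_s=O(1+\sqrt{\ln|s|})$. The remaining terms add up to $O(1)$. Hence Eq. (4) holds for any $\kappa>2(a_++a_-)$, in particular for $\kappa=4$.

*Dimensions.* Let $U_n(t)=\prod_{i=\ell}^nP_i(q_it)$ and $a=\max a_\pm<1$. Up to normalization, $\phi$ samples $U_m$ on the grid $\theta+\mathbb Z/L$.

The function $\ln U_n$ has Lipschitz constant at most $Cq_n\beta^{2na}$, while $q_{n+1}\ge cq_n\beta^{2n}$. So $U_n$ is constant up to a factor $1+O(\beta^{-2n(1-a)})$ over one period of $P_{n+1}(q_{n+1}t)$. The same holds for $U_m$ over one grid cell. These errors are summable in $n$.

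Consequently the grid averages $\langle\phi^2\rangle$, $\langle\phi^4\rangle$ and

$$\sum_k|\hat\phi(k)|^4=\big\langle\phi(x)\phi(x+s)\phi(x+s')\phi(x+s+s')\big\rangle_{x,s,s'}$$

factorize, up to bounded factors, into the corresponding integrals of the $P_n$.

Write $\epsilon=\epsilon_{n,+}$. Then $P_n+1$ is a multiple of $(\epsilon^2+\sin^2\pi t)^{-1}$, with a prefactor between 1 and 3. The Fourier coefficients of the latter function are $(\sqrt{1+\epsilon^2}-\epsilon)^{2|j|}/(\epsilon\sqrt{1+\epsilon^2})$. Therefore

$$\int P_n^2\asymp\epsilon^{-3},\qquad\int P_n^4\asymp\epsilon^{-7},\qquad\sum_j|\hat P_n(j)|^4\asymp\epsilon^{-5}.$$

Now $\prod_n\epsilon_{n,+}=L^{-a_++o(1)}$, and the implied constants contribute $e^{O(m)}=L^{o(1)}$. We find

$$\frac{\langle\phi^4\rangle}{L\langle\phi^2\rangle^2}=L^{-\gamma_++o(1)},\qquad\frac{\sum_k|\hat\phi|^4}{\langle\phi^2\rangle^2}=L^{-a_++o(1)}.$$

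The two participation ratios of $\psi_+$ are products of two such factors. For $\psi_-$, replace $P_n$ by $1/P_n$. This exchanges $a_+$ and $a_-$ and shifts $t$ by $1/2$. ∎

In model B this is transition (ii), with the same change $-1\to1$ as in Ref. [2]. In model A it is a trivial-to-Chern transition with critical edges on both sides, which is not among (i)–(iii). If $\gamma_+\ne\gamma_-$, the dimension of each edge jumps at the transition. If $a_++a_-<1/4$, the proof works with $p=1$, so hoppings of range three suffice.

The critical point differs from the clean one. In model A or B with $L$ odd, the null space of $H(0)$ at the twist of a node in $S$ is spanned by $\psi_\pm$. First-order perturbation theory in the twist gives a Dirac cone with velocity

$$v_L=\big(\langle\Phi^2\rangle\langle\Phi^{-2}\rangle\big)^{-1/2}=L^{-3(a_++a_-)+o(1)}.$$

The first equality is the lattice form of the result for periodic magnetic fields [16]. The dynamical exponent defined by $v_L/L\sim L^{-z}$ is therefore

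$$z=1+3(2-\gamma_+-\gamma_-)>1.$$

#### 3. Critical gap edges with analytic hoppings

The previous modulation is only shown to be continuous. Criticality also occurs with analytic hoppings. Let $A_s(\theta)$ be the $s$-step transfer matrix of the critical Aubry–André chain at zero energy,

$$\psi_{x+1}+\psi_{x-1}+2\cos2\pi(\theta+\beta x)\,\psi_x=0.\tag{8}$$

We use two published facts. First, Eq. (8) has no nonzero $\ell^2$ solution for any $\theta$ [17]. Second, if $\alpha$ has bounded partial quotients, then $\big|\sum_{j=1}^n\ln|1-e^{2\pi ij\alpha}|\big|\le C\ln(n+1)$ [18].

**Lemma.** *There is $\kappa_0$ such that $\sup_\theta\|A_s(\theta)\|\le C(1+|s|)^{\kappa_0}$ for all $s\in\mathbb Z$.*

*Proof.* Let $\alpha=2\beta$, $g>0$ and $f(t)=\ln|1-e^{-g+2\pi it}|$. This function is analytic with zero mean, so $f(t)=\Lambda(t+\alpha)-\Lambda(t)$ with $\Lambda$ analytic. We first bound the oscillation of $\Lambda$ for $g\le1/2$.

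By Eq. (1), $\sum_{j\le n}\|j\alpha\|_{\mathbb T}^{-1}\le Cn\ln(n+1)$. The Fourier series of $\Lambda$ then gives $|\Lambda'|\le Cg^{-1}\ln(1/g)$. Also,

$$\big|f(j\alpha)-\ln|1-e^{2\pi ij\alpha}|\big|\le Cg/\|j\alpha\|_{\mathbb T}.$$

With Ref. [18], this gives $|\Lambda(n\alpha)-\Lambda(\alpha)|\le C\ln(1/g)$ for $1\le n\le1/g$. The points $n\alpha$ are $O(g)$-dense on the circle, so $\mathrm{osc}\,\Lambda\le C\ln(1/g)$.

Let $T$ be the shift, $\mathsf U=e^{2\pi i(\theta+\beta x)}$, and

$$\mathsf K(\zeta)=\zeta T+(\zeta T)^{-1}+\mathsf U+\mathsf U^{-1}.$$

The irrational rotation algebra is simple. Hence $\|\mathsf K^{-1}\|$ depends only on $g=|\ln|\zeta||$, and it can be computed with any pair of unitaries that has the same commutation relation.

We use the chiral gauge [19], $(T,\mathsf U)\to(TZ^{-1},TZ)$ with $Z=e^{i\pi\beta x}$. Put $\mathsf c=Z+e^gZ^{-1}$. Then

$$\mathsf K=T\mathsf c\,(1+e^{-g}\mathsf Y),\qquad\mathsf Y=\mathsf c^{-1}T^{-1}\mathsf c\,T^{-1}.$$

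The operator $\mathsf Y$ is a shift by two sites with weights $\mathsf c(x-1)/\mathsf c(x)$, and $\ln|\mathsf c(x)|=g+f(\tfrac12+\beta x)$. Products of these weights telescope, so $\|\mathsf Y^n\|\le e^{2\,\mathrm{osc}\,\Lambda}$. The geometric series shows that $\mathsf K$ is invertible for all $g>0$, with $\|\mathsf K^{-1}\|\le Cg^{-C}$ for small $g$.

Finally let $\mathcal T=T^{-1}A_1(\theta+\beta x)$. Then $\mathsf K(\zeta)$ is a Schur complement of $T(\zeta-\mathcal T)$. So $\mathcal T$ has its spectrum on the unit circle, and its resolvent obeys the same bound. Cauchy's formula on the circles $|\zeta|=e^{\pm1/|s|}$ bounds $\|\mathcal T^s\|=\sup_\theta\|A_s\|$ by a power of $|s|$. ∎

**Theorem 3.** *For large $p$, model B has a modulation with $n_f=4$ whose hoppings are analytic in $(\theta_1+\beta x,\theta_2+\beta y)$. Its gap is $2|M|$ and $\mathcal C=4\,\mathrm{sgn}\,M$. Up to analytic invertible on-site matrices, $\psi_\pm$ are products of solutions of Eq. (8) in $x$ and in $y$. Neither gap edge carries a normalizable state or a Bloch wave $e^{ik\cdot r}U(\theta+\beta r)$ with $U\in L^2$.*

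*Proof.* Put $\kappa=\kappa_0+1$ and

$$G(\theta)=\sum_{n\in\mathbb Z}(1+|n|/\ell)^{-2\kappa}A_n(\theta)^TA_n(\theta).$$

By the Lemma, $G$ is continuous and positive. Shifting $n$ gives $A_s^TG(\theta+s\beta)A_s\le(1+|s|/\ell)^{2\kappa}G(\theta)$.

Choose a real matrix trigonometric polynomial $Q$ with $\|QG^{-1/2}-1\|\le1/\ell$. Then $\tilde A_s=Q(\theta+s\beta)A_sQ(\theta)^{-1}$ obeys

$$\|\tilde A_s\|\le\frac{\ell+1}{\ell-1}\,(1+|s|/\ell)^\kappa.$$

In particular, $\tilde A_1$ differs by $o(1)$, as $\ell\to\infty$, from its orthogonal polar factor $O(\theta)$, which is analytic. Let $O_x$ be the $x$-step product of $O$. Then $\phi(x)=O_x^{-1}Q(\theta+\beta x)A_x(\theta)$ satisfies Eq. (4) for $p>\kappa+\frac12$, so Theorem 1 applies.

Now rotate each site by $O_x\otimes O_y$. The hoppings become products of $\tilde A_1^{\pm1}$, their transposes and $O^{\pm1}$, so they are analytic and quasiperiodic. The form of $\psi_\pm$ follows from $(A_x^T)^{-1}=\sigma_yA_x\sigma_y$.

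Suppose that an edge carries a normalizable state or a Bloch wave. Equations (6) and (7) are inequalities in the $C^*$-algebra of quasiperiodic operators, so they also hold on the space of envelopes $U$ at fixed $k$. In either space, $\ker B\cap\ker R$ or $\ker B^\dagger\cap\ker R^\dagger$ is then nonzero.

This subspace is invariant under the two commuting modulated translations. The symbols $b$ and $\rho$ have finitely many common complex zeros, so the translations generate a finite-dimensional algebra on it. They therefore have a joint eigenvector. Its eigenvalues have modulus one, because all powers grow polynomially.

Remove $Q$ and restrict this eigenvector to a horizontal line. We obtain a solution of Eq. (8) that is either normalizable or a Bloch wave. In the second case the Fourier coefficients of its envelope are an $\ell^2$ solution of Eq. (8) with another phase. Both cases contradict Ref. [17]. ∎

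#### 4. From a ballistic Chern insulator to a localized trivial insulator

**Theorem 4.** *Let $p=5$. There is a modulation with $n_f=1$ and continuous hoppings such that Theorem 1 applies to it and to its approximants. Uniformly in $L$ and in the phases,*

$$\psi_+:\ \mathrm{IPR}\ge c,\ \ \mathrm{IPR}_k\asymp L^{-2};\qquad\quad\psi_-:\ \mathrm{IPR}\asymp L^{-2},\ \ \mathrm{IPR}_k\ge c.$$

*In the infinite system, $\psi_+$ is normalizable at $\theta_1=\theta_2=0$, and $\psi_-$ is a Bloch wave with bounded envelope for almost all phases.*

*Proof.* Let $d_n=\|\theta+\beta n\|_{\mathbb T}$. In an approximant, use $d_n=\max\{\|\theta+\beta_Ln\|_{\mathbb T},1/L\}$ instead. For $\ell\ge32$, put $\lambda_n(x)=\ell+|x-n|$ and

$$\phi_\theta(x)=\prod_{n\in\mathbb Z}\max\Big\{1,\frac1{d_n\lambda_n(x)^2}\Big\}^2.$$

Ratios of $\phi$ are taken factor by factor, with $d_n$ cancelled. They make sense even if some $d_n=0$.

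Call a site $n$ active for $x$ if $d_n\lambda_n^2<1$. Relabel the active sites $i=1,2,\dots$ by increasing $\lambda_i$. By Eq. (1), two active sites $n\ne n'$ satisfy $d_n+d_{n'}\ge1/(4|n-n'|)$. This also holds in approximants, where activity forces $\lambda_n<\sqrt L$.

Hence $d_i+d_{i+1}\ge1/(8\lambda_{i+1})$. Since $d_{i+1}<\lambda_{i+1}^{-2}$, we get

$$d_i\ge\frac1{16\lambda_{i+1}},\qquad\lambda_{i+1}\ge\frac{\lambda_i^2}{16}\ge2\lambda_i,\qquad\prod_{i\le m}\frac1{d_i\lambda_i^2}\le\frac1{d_m\lambda_m}.\tag{9}$$

The last bound follows by inserting the first one for each $i<m$.

*Condition (4).* Only sites active for $x$ contribute positively to $\ln[\phi(x)/\phi(x+s)]$. Each contributes at most $4\ln(1+|s|/\lambda_i)$. The $\lambda_i$ grow geometrically, so the series converges uniformly and is at most $8|s|/\ell$. This gives continuity and the second line of Eq. (4).

For the first line, the sites with $\lambda_i>|s|$ contribute at most 8. The last site $m$ with $\lambda_m\le|s|$ contributes at most $4\ln(2|s|/\lambda_m)$. By Eq. (9), the earlier sites together contribute at most $2\ln\lambda_m$. Thus $\kappa=4$.

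*The state $\psi_+$.* In an approximant, Eq. (9) gives $\phi(x)\le1+\sum_n(d_n\lambda_n)^{-2}$. Summing over a period gives $\|\phi\|_1\le CL^2$. Some site has $d_n=1/L$, so $\|\phi\|_\infty\ge L^2/\ell^4$. In each direction, therefore,

$$\mathrm{IPR}\ge\frac{\|\phi\|_\infty^4}{\|\phi\|_1^4}\ge c,\qquad\frac1L\le\mathrm{IPR}_k\le\frac{\|\phi\|_1^2}{L\|\phi\|_2^2}\le\frac CL.$$

In the infinite system at $\theta=0$ we have $d_0=0$. By Eq. (9), $n=0$ is the last active site for every $x$, and the only one for $x=0$. It follows that $\phi(x)/\phi(0)\le\ell^4/(\ell+|x|)^2$.

*The state $\psi_-$.* We have $0\le1/\phi\le1$, and $1/\phi(x)=1$ when no site is active. The fraction of $x$ for which $x+j$ is active is at most $3(\ell+|j|)^{-2}$. These fractions add up to less than $1/2$.

So all positive moments of $1/\phi$ lie in $[1/2,1]$. This gives $\mathrm{IPR}\asymp1/L$ and $\mathrm{IPR}_k\ge1/16$ in each direction. In the infinite system, the Borel–Cantelli lemma makes the product finite for almost every $\theta$. Then $1/\phi(x)$ is a bounded function of $\theta+\beta x$. ∎

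In model A the conduction-band edge is ballistic in the Chern insulator ($M<0$) and localized in the trivial insulator ($M>0$). The valence-band edge does the opposite.

Both edges can also change together. Put $H'=H-M^2$ and take the particle-hole symmetric four-band model $H'\oplus(-\overline{H'})$. For small $|M|$ its gap is $2(|M|-M^2)$. For $M<0$ it has $\mathcal C=-2$ and two ballistic edges. For $M>0$ it has $\mathcal C=0$ and two localized edges. This is transition (iii).

### B. Quasiperiodic Haldane and BHZ models

We now turn to the models of Ref. [2],

$$H=\mathbf d(k,\mu)\cdot\boldsymbol\sigma+V\big[\cos2\pi(\theta_1+\beta x)+\cos2\pi(\theta_2+\beta y)\big]\Gamma.$$

Here $\Gamma=\sigma_z$ for the BHZ model. For the Haldane model, taken at flux $\pi/2$, $\Gamma=1$ and $x,y$ label unit cells. The parameter $\mu$ is the mass measured from its clean critical value, $2$ or $3\sqrt3t_2$.

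At $\mu=0$, $\mathbf d$ has a single zero $k_0$, and $(k,\mu)\mapsto\mathbf d$ has an invertible derivative there. For small $\mu$, $\min_k|\mathbf d|^2=\mu^2$.

A surviving Dirac point is expected from Refs. [3,7,8]. What we add is the nature of the states at the two gap edges, for every mass near the transition.

**Theorem 5.** *For small $|V|$ and $|\mu|$ there is a value $\mu_c(V)$ such that the gap equals $(2+O(V))|\mu-\mu_c|$. On each side the Chern number has its clean value. Both gap edges carry a Bloch wave $e^{ik\cdot r}U(\theta+\beta r)$, with $U$ analytic and nowhere zero.*

*Proof.* We use a Newton scheme, as Kozlov did for ground states of scalar operators [20]. We apply it to congruences $H-E\mapsto W^\dagger(H-E)W$, which preserve invertibility and null states.

Write operators as $A=\sum_{n\in\mathbb Z^2}e^{2\pi in\cdot(\theta+\beta r)}A_n(k)$. Use the algebra norms $\|A\|_s=\sum_ne^{s|n|}\|A_n\|_{C^3}$, with derivatives in $(k,E,\mu)$ on a small box $|E|\le2\mu_0$, $|\mu|\le\mu_0$. Start from $h_0=\mathbf d\cdot\boldsymbol\sigma-E$, and let $\mathcal V_0$ be the potential.

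*Iteration.* Let $N_j=4^jN_0$ and $\delta_j=\det h_j$. Fix a smooth function $\tau$ with $\tau(t)=1/t$ for $t\ge1$. Define the Hermitian operator $Y$ by

$$Y_n(k)=N_j^5\,\tau\Big(N_j^5\big[\delta_j(k)^2+\delta_j(k+2\pi\beta n)^2\big]\Big)\,\mathcal V_{j,n}(k)$$

for $0<|n|\le N_j$, and $Y_n=0$ otherwise. Set

$$X_j=-\delta_j\,\mathrm{adj}(h_j)\,Y,\qquad h_{j+1}=h_j+\mathcal V_{j,0},$$

$$\mathcal V_{j+1}=\mathcal V_j^{>}+X_j^\dagger\mathcal V_j+\mathcal V_jX_j+X_j^\dagger(h_j+\mathcal V_j)X_j,$$

where $\mathcal V_j^>$ contains the harmonics with $|n|>N_j$. Since $h_jX_j+X_j^\dagger h_j=-(\delta_j^2Y+Y\delta_j^2)$, we have

$$(1+X_j)^\dagger(h_j+\mathcal V_j)(1+X_j)=h_{j+1}+\mathcal V_{j+1}$$

at all parameters where

$$\delta_j(k)^2+\delta_j(k+2\pi\beta n)^2\ge N_j^{-5}\quad\text{for all }k\text{ and }0<|n|\le N_j.\tag{10}$$

The recursion is defined whether or not Eq. (10) holds. Let $\varepsilon_j=\|\mathcal V_j\|_{1+2^{-j}}$. In the same norm, $\|X_j\|\le CN_j^{20}\varepsilon_j$, and

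$$\varepsilon_{j+1}\le\big(e^{-2^{j-1}N_0}+CN_j^{40}\varepsilon_j\big)\varepsilon_j.$$

For large $N_0$ and $\varepsilon_0\le e^{-N_0}$, induction gives $\varepsilon_j\le\varepsilon_0e^{-N_0((5/4)^j-1)}$. Hence $h_j\to\tilde h=h_0+O(V)$, and $W=\prod_j(1+X_j)=1+O(V)$ converges in $\|\cdot\|_1$.

*Absence of resonances.* The function $D=-\det\tilde h$ is $C^3$-close to $|\mathbf d|^2-E^2$. As a function of $k$ it has a unique minimum $D_*$, at $k_*$, and $D\ge D_*+c|k-k_*|^2$. The constant $c$ depends only on the clean model.

Suppose that $D_*\ge0$. By Eq. (1), $k$ and $k+2\pi\beta n$ are at least $1/|n|$ apart. So $D\ge c'N_j^{-2}$ at one of them. Since $|\delta_j+D|\le C\varepsilon_j$, Eq. (10) holds at every step if $N_0$ is large. Therefore

$$W^\dagger(H-E)W=\tilde h(k)\quad\text{whenever }D_*\ge0.$$

*The gap.* By the inverse function theorem, $\tilde h$ has a zero $(k_c,E_c,\mu_c)$ within $O(V)$ of $(k_0,0,0)$. There $D$ and its gradient vanish, so $D_*$ and its gradient vanish at $(E_c,\mu_c)$. Moreover, $D_*=\mu^2-E^2+O(V)$ in $C^2$.

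At fixed $\mu$, the set $\{D_*>0\}$ is thus an interval of energies of the stated width. Inside it, $H-E$ is invertible. At either endpoint, $\tilde h(k_*)$ has a unit null vector $\xi$. Then $We^{ik_*\cdot r}\xi$ is a Bloch solution with analytic envelope $\xi+O(V)$, so the endpoints lie in the spectrum.

At $\mu=\pm\mu_0$ the gap stays open as $V\to0$, which fixes the Chern numbers. ∎

The proof also locates the transition. At $\mu_c$ both columns of $W(k_c)$ are null states. Eliminating their first harmonics gives

$$\mu_c=\frac{V^2}4\sum_q\frac{d_z}{|\mathbf d|^2}(k_0+q)+O(V^3),$$

where $q$ runs over $(\pm2\pi\beta,0)$ and $(0,\pm2\pi\beta)$. The leading terms are

$$\mu_c^{\rm BHZ}\simeq\frac{V^2}2,\qquad\mu_c^{\rm Haldane}\simeq\frac{\sqrt3\,t_2V^2}{1+12t_2^2\sin^2\pi\beta}.$$

Both are positive, so increasing $V$ drives a weakly trivial insulator through transition (i). At BHZ mass $2.5$ the leading term gives $V=1$, while Ref. [2] found $1.007\pm0.017$. We do not claim that the proof reaches this value of $V$.

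## IV. Conclusions

All three gap closing and reopening transitions proposed in Ref. [2] occur in finite-range two-dimensional quasiperiodic Hamiltonians in the thermodynamic limit. The possibilities are wider than those observed there. The two Chern numbers and the two gap-edge dimensions can be prescribed independently, and the dynamical exponent varies continuously. Critical gap edges also occur with analytic hoppings.

The results have limits. Transitions (ii) and (iii) are proved for the models in Eq. (2), where they are tuned by the mass. They remain unproved for cosine potentials at strong coupling. Our localization statements concern the states at the gap edges, not a surrounding energy window. We have not computed the fractal dimensions in Theorem 3, and we have not shown that the exact exponents survive generic perturbations. The intermediate metallic phases of Ref. [2] also remain open.
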